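\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Necessary and sufficient conditions for asymptotic freedom in plane gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which plane gravitational waves leave test particles asymptotically free. The profile may oscillate, need not decay, and may have any polarization in any dimension; only the null energy condition is imposed. Let $K$ be the tidal matrix, $N$ the news, with $N'=-K$, and $\cE=|N|^2+\tr K$ the energy flux. Outgoing velocities exist and take all values if and only if $\int^\infty U\cE\,dU$ is finite and the ordered exponential of $N$ converges. The transverse motion also has a finite intercept if and only if $\int^\infty U^2\cE\,dU$ is finite and $\int^\infty UN\,dU$ converges. The longitudinal motion is free as well if and only if $\int^\infty U^2K\,dU$ converges. These conditions complete the decay criteria of Zhao and Cao, which are sufficient but not necessary. For a tail $U^{-p}\sin U$ the three thresholds are $p=1$, $3/2$ and $2$. We also characterize the rate of drift, and show that two weakly free polarizations can combine into a wave in which particles precess forever.
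\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A burst of gravitational radiation leaves a permanent imprint on freely falling particles \cite{ZP,Chr}. Plane waves allow this memory to be studied without approximation \cite{ZDGH,FGHN}. In $n+2$ dimensions their Brinkmann metric is
\begin{equation}
ds^2=dX\cdot dX+2\,dU\,dV-X\cdot K(U)X\,dU^2,\qquad X\in\mathbb R^n,
\label{metric}
\end{equation}
where the tidal matrix $K$ is real, symmetric and continuous. The only nonzero Ricci component is $R_{UU}=\tr K$. We assume the null energy condition
\begin{equation}
\tr K\ge0,
\label{NEC}
\end{equation}
which includes all vacuum waves. A linearly polarized vacuum wave in four dimensions has $K=kA(U)\,\mathrm{diag}(1,-1)$.

Behind a sandwich wave, particles move on straight lines. Their slopes and intercepts define velocity and displacement memory \cite{ZDGH,ZH} and supply the boundary data for scattering calculations \cite{ACIK}. Zhao and Cao \cite{ZC} asked when these data survive if the profile has a tail. For linear polarization they found that $\int^\infty U|A|\,dU<\infty$ gives an outgoing velocity and that $\int^\infty U^2|A|\,dU<\infty$ also gives an intercept. They restated these conditions with a norm of $K$, noted that cancellations can make them unnecessary, and left oscillating tails open. A later review \cite{Rev} takes the convergence of $\int^\infty U^2A\,dU$, obtained at first order in $A$, as the criterion for straight-line motion.

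For a single scalar equation the question is classical. The absolute moment conditions are treated in Ref.~\cite{Hartman}. Trench and \v Sim\v sa gave sufficient conditions that allow conditional convergence \cite{Trench86,Simsa,Trench03}. Necessary conditions and criteria for the leading asymptotics were obtained in Refs.~\cite{Naito,Chen,CS}. These works do not treat coupled polarizations.

Here we give conditions that are both necessary and sufficient for every wave obeying \eqref{NEC}. The mechanism is that oscillations can cancel the tidal force but cannot cancel its focusing effect, which has a sign. The Raychaudhuri equation turns this effect into a sum rule for the energy flux. The Riccati method we use is standard, and for linear polarization taking its trace amounts to Damanik and Killip's device of treating the potentials $A$ and $-A$ together \cite{DK}. To our knowledge the matrix criteria, and in particular the second-moment criterion for the intercept, are new.

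Section~\ref{S2} derives the criteria. Section~\ref{S3} applies them to oscillating tails, to a precessing wave and to displacement memory. Section~\ref{S4} carries them over to geodesic deviation in a general spacetime, and Sec.~\ref{S5} is a summary. The longer calculations are in the appendices.

\section{Motion of a test particle and the exact conditions for free motion}\label{S2}

We first define the types of motion, then express all geodesics through one congruence, and finally relate that congruence to the profile. Limits refer to $U\to+\infty$; the past is treated by reflecting $U$. We write $|M|^2=\tr M^TM$, and $U_*\ge1$ denotes a sufficiently large constant. Convergence of an integral may be conditional, whereas ``integrable'' means absolutely integrable.

\subsection{Types of asymptotic motion and the energy flux}

Geodesics that cross the wave fronts have $U$ as an affine parameter and satisfy
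\begin{equation}
X''+KX=0,\qquad V=V_0+\varepsilon U-\tfrac12X\cdot X',
\label{geo}
\end{equation}
where $2\varepsilon$ is the squared norm of the tangent. We call the wave
\begin{itemize}
\item \textbf{weakly free} if $X/U$ has a limit $b$ for every solution, and every $b\in\mathbb R^n$ occurs;
\item \textbf{strongly free} if, in addition, $X-bU$ converges for every solution;
\item \textbf{completely free} if, in addition, $V$ is an affine function of $U$ plus $o(1)$ on every such geodesic.
\end{itemize}
The classes are nested. The weak class of Ref.~\cite{ZC} corresponds to the first with the second removed. Convergence of the instantaneous velocity $X'$ is settled separately in Theorem~\ref{T1}(d).

At most one solution of $N'=-K$ is square integrable near $+\infty$. If there is one, it is symmetric and we call it the \emph{news}. It equals $\int_U^\infty K\,ds$ whenever that integral converges. Define
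\begin{equation}
\cE=|N|^2+\tr K,\qquad \cE_j=\int_1^\infty U^j\cE\,dU\quad(j=1,2),
\end{equation}
with $\cE_j=\infty$ if there is no news. We also use the ordered exponential $Y$ of the news and, when it converges, its integral $h$:
\begin{equation}
Y'=NY,\quad Y(U_*)=I,\qquad h(U)=\int_U^\infty N\,ds .
\end{equation}
For a weak vacuum wave the transverse-traceless strain is $-2h$. Thus $\cE/8\pi G$ is the matter flux plus the unaveraged Isaacson flux \cite{Isaacson}. No weak-field assumption is made below.

\subsection{General solution and a sum rule}

A matrix solution of $E''+KE=0$ is \emph{twist-free} if the constant matrix $E^TE'-E'^TE$ vanishes. If such an $E$ is invertible for $U\ge U_*$, then $S=E'E^{-1}$ is symmetric and
\begin{equation}
S'+S^2+K=0 .
\label{ric}
\end{equation}
The general solution of \eqref{geo} has the well-known form \cite{DGHZ,Harte}
\begin{equation}
X=E(a+\Phi b),\qquad \Phi=U_*I+\int_{U_*}^U(E^TE)^{-1}ds,
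\label{gen}
\end{equation}
with constant vectors $a,b$. Differentiation gives
\begin{equation}
X'=SX+E^{-T}b,\qquad X\cdot X'=X\cdot SX+b\cdot(a+\Phi b).
\label{vel}
\end{equation}
Put $F=E\Phi$, so that $(\Phi^{-1})'=-(F^TF)^{-1}$. If $E\to I$, then $\Phi/U\to I$, the vector $b$ is the limit of $X/U$, and
\begin{equation}
\Phi^{-1}=\int_U^\infty(F^TF)^{-1}ds,\qquad E=F\Phi^{-1}.
\label{inv}
\end{equation}

We repeatedly use one standard consequence of Gronwall's inequality and Liouville's formula.
\begin{quote}
(L) If $B$ is integrable, every fundamental matrix of $Z'=BZ$ has an invertible limit.
\end{quote}

\begin{lemma}\label{L1}
The wave is weakly free if and only if it has a twist-free solution $E\to I$.
\end{lemma}

The proof is in Appendix~\ref{AppA}. To compare $S$ with the news, let
\[
\|f\|_{j,U}^2=\int_U^\infty s^j|f(s)|^2ds .
\]

\begin{lemma}\label{L2}
Suppose $\|N\|_{1,1}<\infty$. For large $U_*$ the equation
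\begin{equation}
S=N+P,\qquad P(U)=\int_U^\infty S^2ds,
\label{int}
\end{equation}
has a symmetric solution on $[U_*,\infty)$. This solution obeys \eqref{ric} and
\begin{equation}
\tfrac45\|N\|_{j,U}\le\|S\|_{j,U}\le\tfrac43\|N\|_{j,U}\qquad(j=1,2;\ U\ge U_*),
\label{comp}
\end{equation}
where infinite values are allowed, and $P$ is integrable. Any two solutions with finite $\|\cdot\|_{1,U}$ agree for large $U$.
\end{lemma}

The proof, in Appendix~\ref{AppB}, does not use \eqref{NEC}. The energy condition enters in the next step.

\begin{lemma}\label{L3}
There is a twist-free solution with $\det E\to1$ if and only if $\cE_1<\infty$. In that case, for large $U$, the matrix $S=E'E^{-1}$ is the one in Lemma~\ref{L2}, and
\begin{equation}
-\ln\det E(U)=\int_U^\infty(s-U)\rho(s)\,ds,\qquad \rho=|S|^2+\tr K\ge0 .
\label{sum}
\end{equation}
\end{lemma}

\begin{proof}
Let $\det E\to1$ and $\theta=\tr S=(\ln\det E)'$. The trace of \eqref{ric} is the Raychaudhuri equation $\theta'=-\rho$. So $\theta$ is monotone, and its integral converges. Hence $\theta\to0$ and $\theta=\int_U^\infty\rho\,ds$. A second integration gives \eqref{sum}, so $U\rho$ is integrable. By \eqref{bil}, $\|S-P\|_{1,U}$ is finite, and $(S-P)'=-K$. Thus $S-P$ is the news and $\cE_1<\infty$.

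Conversely, let $\cE_1<\infty$. Take $S$ from Lemma~\ref{L2} and a fundamental matrix of $E'=SE$, which is a twist-free solution. Now $\theta$ is monotone and square integrable, so again $\theta=\int_U^\infty\rho\,ds$. By \eqref{comp}, $U\rho$ is integrable, and hence so is $\theta$. Therefore $\det E$ has a nonzero limit, which a constant right factor normalizes to $1$.
\end{proof}

\subsection{Classification of asymptotic motion by moments of the flux}

\begin{theorem}\label{T1}
Let $K$ be continuous and symmetric, with $\tr K\ge0$.
\begin{itemize}
\item[(a)] The wave is weakly free if and only if $\cE_1<\infty$ and $Y(U)$ converges.
\item[(b)] It is strongly free if and only if $\cE_2<\infty$ and $\int^\infty UN\,dU$ converges.
\item[(c)] It is completely free if and only if $\int^\infty U^2K\,dU$ converges.
\item[(d)] In a weakly free wave, $X'\to b$ for all solutions if and only if $UN\to0$.
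\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a) and (d)]
By Lemmas~\ref{L1} and \ref{L3}, either side of (a) implies $\cE_1<\infty$. Given this, weak freedom is equivalent to the fundamental matrices of $E'=(N+P)E$ having invertible limits. We have
\[
(Y^{-1}E)'=(Y^{-1}PY)\,Y^{-1}E,\qquad (E^{-1}Y)'=-(E^{-1}PE)\,E^{-1}Y .
\]
Since $P$ is integrable, (L) shows that $E$ has an invertible limit exactly when $Y$ does. The function $\tr N$ is nonincreasing and square integrable, hence nonnegative. So $\det Y\ge1$, and any limit of $Y$ is invertible. This proves (a).

By \eqref{vel}, $X'\to b$ for all solutions exactly when $US\to0$. Since $U|P|\le\|S\|_{1,U}^2\to0$, this proves (d).
\end{proof}

\begin{proof}[Proof of (b)]
\emph{Preliminary estimates.} If $E=I+\Delta\to I$ and $S$ is integrable, integration of $E'=SE$ gives
\begin{equation}
\Delta=-\int_U^\infty SE\,ds=-h-\Pi-\Lambda,\qquad
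\Pi=\int_U^\infty(s-U)S^2ds,\quad \Lambda=\int_U^\infty S\Delta\,ds .
\label{master}
\end{equation}
Suppose $\cE_2<\infty$. By \eqref{comp} and the Cauchy--Schwarz inequality,
\[
\int_U^\infty|S|\,ds\le U^{-1/2}\|S\|_{2,U}=o(U^{-1/2}).
\]
By (L) we may normalize $E\to I$, and the wave is weakly free. Equation \eqref{master} gives $\Delta=o(U^{-1/2})$ and then $\Lambda=o(1/U)$. The term $\Pi$ is $o(1/U)$ and integrable. Therefore
\begin{equation}
U(\Delta+h)\to0 .
\label{e1}
\end{equation}
If also $Uh\to0$, then $\Delta=o(1/U)$ and $\Lambda=o(U^{-3/2})$, so that
\begin{equation}
\Phi'-I=-\Delta-\Delta^T+O(|\Delta|^2)=2h+\text{an integrable term}.
\label{e2}
\end{equation}
We also need the equivalence
\begin{equation}
\int^\infty UN\,dU\ \text{converges}\iff Uh\to0\ \text{and}\ \int^\infty h\,dU\ \text{converges}.
\label{e3}
\end{equation}
Indeed, if $g(U)=\int_U^\infty sN\,ds$ exists, then $h=g/U-\int_U^\infty g\,s^{-2}ds=o(1/U)$. The rest follows from $UN=h-(Uh)'$.

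\emph{Sufficiency.} By \eqref{e1}--\eqref{e3}, $U\Delta\to0$ and $\Phi-UI$ converges. Hence $F-UI=(\Phi-UI)+\Delta\Phi$ converges, and so does $X-bU=Ea+(F-UI)b$.

\emph{Necessity.} Take $E\to I$ from Lemma~\ref{L1}. Strong freedom means $F=UI+C+o(1)$ for a constant matrix $C$. Let $C_s$ and $C_a$ be its symmetric and antisymmetric parts. Then $(F^TF)^{-1}=U^{-2}I-2C_sU^{-3}+o(U^{-3})$, and \eqref{inv} yields
\begin{equation}
\Phi=UI+C_s+o(1),\qquad U\Delta\to C_a .
\label{e4}
\end{equation}
Apply $\lambda-1\ge\ln\lambda$ to the eigenvalues of $\Phi'=(E^TE)^{-1}$. With the sum rule \eqref{sum}, this gives
\[
\tr(\Phi'-I)\ge-2\ln\det E=2\int_U^\infty(s-U)\rho\,ds .
\]
Integrating over $U\ge U_*$, we obtain
\begin{equation}
\int_{U_*}^\infty(s-U_*)^2\rho\,ds\le\tr C_s .
\end{equation}
Thus a finite intercept bounds the second moment of $\rho$, and $\cE_2<\infty$ by \eqref{comp}. Now \eqref{e1} and \eqref{e4} give $Uh\to-C_a$. Since $h$ is symmetric, $C_a=0$. Equations \eqref{e2} and \eqref{e4} then show that $\int^\infty h\,dU$ converges, and \eqref{e3} completes the proof.
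\end{proof}

\begin{proof}[Proof of (c)]
In a strongly free wave, $\Phi-UI$ converges and $U^2|P|\le\|S\|_{2,U}^2\to0$. By \eqref{geo} and \eqref{vel}, complete freedom then means that $X\cdot SX$ is affine up to $o(1)$ for every solution. We use the identity
\begin{equation}
U^2K=2UN-(U^2N)' .
\label{e5}
\end{equation}

If $\int^\infty U^2K\,dU$ converges, integration by parts gives $N=\int_U^\infty K\,ds=o(U^{-2})$. Hence $\cE_2<\infty$, and $\int^\infty UN\,dU$ converges by \eqref{e5}. So the wave is strongly free, $U^2S\to0$, and $X\cdot SX\to0$.

Conversely, suppose the wave is completely free. Taking $X=Fb$ for all $b$ gives $F^TSF=B_1U+B_0+o(1)$ with constant matrices $B_0,B_1$. Then $US\to B_1$, and $\|S\|_{2,U}<\infty$ forces $B_1=0$. It follows that $U^2S\to B_0$ and $U^2N\to B_0$. Convergence of $\int^\infty UN\,dU$ forces $B_0=0$. By \eqref{e5}, $\int^\infty U^2K\,dU$ converges.
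\end{proof}

For a scalar equation, the integral condition in (c) is Trench's sufficient condition \cite{Trench03}. Theorem~\ref{T1} shows that it is exactly the condition for free motion in all coordinates. It is stronger than transverse freedom requires, as Sec.~\ref{S3} will show.

\subsection{Explicit forms of the weak criterion and the size of the drift}

The ordered exponential can be eliminated for a wide range of tails. For $n=2$ we write the trace-free part of $h$ as $h_+\sigma_3+h_\times\sigma_1$, with Pauli matrices $\sigma_i$.

\begin{theorem}\label{T2}
Suppose $\cE_1<\infty$.
\begin{itemize}
\item[(i)] If the matrices $N(U)$ commute, the wave is weakly free if and only if $\int^\infty N\,dU$ converges.
\item[(ii)] Suppose $h$ exists and $|h|^2|N|$ is integrable. Let $R$ be the orthogonal matrix with $R'=\frac12[h,N]R$ and $R(U_*)=I$. Then there is a twist-free solution $E=R+o(1)$, and $X/U=R(U)b+o(1)$. The wave is weakly free if and only if $R$ converges. For $n=2$, $R$ is the rotation through
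\begin{equation}
\psi(U)=\int_{U_*}^U(h_+h_\times'-h_\times h_+')\,ds .
\label{psi}
\end{equation}
\item[(iii)] If $h$ exists and $|h(U)|+\int_U^\infty s\cE\,ds=O((\ln U)^{-\gamma})$ for some $\gamma>1/3$, the wave is weakly free. This fails for $\gamma=1/3$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Here $Y=\exp\int_{U_*}^UN\,ds$. Any limit of $Y$ is positive definite, and the logarithm is continuous on such matrices.

(ii) Duhamel's formula reads $e^h(e^{-h})'=\int_0^1e^{\lambda h}Ne^{-\lambda h}d\lambda$. Hence
\[
e^hNe^{-h}-e^h(e^{-h})'=\tfrac12[h,N]+O(|h|^2|N|).
\]
Substitute $E=e^{-h}RZ$ in $E'=(N+P)E$. Because $R$ is orthogonal, the equation for $Z$ has an integrable coefficient. By (L) we may take $Z\to I$. Then $E=R+o(1)$ and $\Phi/U\to I$, and \eqref{gen} gives the form of $X$. As in Theorem~\ref{T1}(a), weak freedom is equivalent to convergence of $E$. For $n=2$,
\[
\tfrac12[h,N]=\psi'\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
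\]

(iii) On $T\le\ln U\le2T$, the Cauchy--Schwarz inequality gives $\int|N|\,dU=O(T^{(1-\gamma)/2})$. So $\int|h||N|\,dU=O(T^{(1-3\gamma)/2})$ there, which is summable over $T=2^m$. Thus (ii) applies, and $R$ converges by (L). Section~\ref{prec} gives a counterexample at $\gamma=1/3$.
\end{proof}

Integrability of $|h||N|$ is a condition of Wintner's type for first-order systems; see Ref.~\cite{TrenchW}. When the drift is smaller than $U$ by a power, the criterion is explicit for every polarization.

\begin{theorem}\label{T3}
Let $0<\gamma<1$. The wave is weakly free with $X=bU+O(U^{1-\gamma})$ for all solutions if and only if the news exists and
\[
\int_U^\infty s\,\cE\,ds=O(U^{-\gamma}),\qquad h(U)=O(U^{-\gamma}).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{L1}, \eqref{gen} and \eqref{inv}, the first property is equivalent to having a twist-free $E=I+\Delta$ with $\Delta=O(U^{-\gamma})$. In that case \eqref{sum} gives
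\[
\int_{2U}^\infty s\rho\,ds\le-2\ln\det E(U)=O(U^{-\gamma}),
\]
and \eqref{comp} gives the bound on $\cE$.

Now assume only the bound on $\cE$. The Cauchy--Schwarz inequality on dyadic intervals gives $\int_U^\infty|S|\,ds=O(U^{-\gamma/2})$. So we may normalize $E\to I$, with $\Delta=O(U^{-\gamma/2})$. Both $\Pi$ and $\Lambda$ in \eqref{master} are then $O(U^{-\gamma})$. Hence $\Delta=O(U^{-\gamma})$ exactly when $h=O(U^{-\gamma})$.
\end{proof}

Table~\ref{tab} lists the criteria for linear polarization, together with the thresholds derived in Sec.~\ref{osc}.

\begin{table}[htbp]
\centering
\caption{Necessary and sufficient conditions for $K=kA\,\mathrm{diag}(1,-1)$, $k\ne0$. Here $\cA$ is the square-integrable solution of $\cA'=-A$, and $q>0$.\label{tab}}
\begin{tabular}{|l|l|l|}
\hline
Class & Condition & $A=U^{-p}\sin U^q$\\ \hline
Weakly free & $\int U\cA^2<\infty$, $\int\cA$ converges & $p+q>2$\\ \hline
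Strongly free & $\int U^2\cA^2<\infty$, $\int U\cA$ converges & $p+q>\frac52$, $p+2q>3$\\ \hline
Completely free & $\int U^2A$ converges & $p+q>3$\\ \hline
\end{tabular}
\end{table}

The criteria of Ref.~\cite{ZC} are special cases. If $U|K|$ is integrable, then $N$ is integrable and $UN\to0$, so (a) and (d) apply. If $U^2|K|$ is integrable, (c) applies. If $A$ eventually has one sign, Tonelli's theorem turns convergence of $\int\cA$ and $\int U\cA$ into integrability of $UA$ and $U^2A$. For such tails the criteria of Ref.~\cite{ZC} are therefore exact.

\section{Analytic examples and displacement memory}\label{S3}

\subsection{Oscillating power-law tails}\label{osc}

Consider, for large $U$, the vacuum wave
\begin{equation}
K=U^{-p}\left(K_1\cos U^q+K_2\sin U^q\right),\qquad p\in\mathbb R,\quad q>0.
\label{chirp}
\end{equation}
The constant matrices $K_1,K_2$ are symmetric, trace-free and not both zero. They need not commute. Repeated integration by parts gives a primitive of $-K$ of the form
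\[
q^{-1}U^{1-p-q}\left(K_2\cos U^q-K_1\sin U^q\right)+\dots
\]
Each further term oscillates in the same way and is smaller by a factor $U^{-q}$. After enough steps the remainder decays faster than any prescribed power.

The variance of this primitive over one period is comparable to $U^{2(1-p-q)}$, whatever constant is added. Hence $\cE_j<\infty$ exactly when $p+q>(j+3)/2$. If $p+q>2$, then $h=O(U^{2-p-2q})$ and $UN\to0$. Theorem~\ref{T2}(iii) then gives weak freedom, and $X'$ converges. Finally, $\int^\infty U^me^{iU^q}dU$ converges exactly when $m+1<q$. Applying this to $UN$ and $U^2K$ proves the last column of Table~\ref{tab} for the whole family \eqref{chirp}.

For $q=1$ the thresholds are $p=1$, $3/2$ and $2$. The tail $\sin U/U^2$ mentioned in Ref.~\cite{ZC} is therefore strongly free but not completely free. The tail $U\sin U^5$ is completely free although its curvature is unbounded.

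At the threshold $q=1$, $p=3/2$ we can compute the drift. Equation \eqref{comp} gives $P=O(U^{-2})$, so $S^2=N^2+O(U^{-7/2})$. With $Q=\frac12(K_1^2+K_2^2)$ it follows that
\[
P=\frac{Q}{2U^2}+O(U^{-5/2}),\qquad \Pi=\frac{Q}{2U}+O(U^{-3/2}),\qquad h=O(U^{-3/2}).
\]
Since $\int_U^\infty|S|\,ds=O(U^{-1/2})$, Eq.~\eqref{master} gives in turn $\Delta=O(U^{-1/2})$, $\Delta=O(U^{-1})$ and $\Delta=-Q/(2U)+O(U^{-3/2})$. Thus $\Phi'=I+Q/U+O(U^{-3/2})$, and
\begin{equation}
X=bU+Qb\ln U+\text{const}+o(1).
\label{log}
\end{equation}
The logarithmic drift of the inverse-cubic tail in Ref.~\cite{ZC} is linear in the amplitude and trace-free. The drift \eqref{log} is quadratic in the amplitude and, for $n=2$, isotropic. It is invisible at first order, like the secular terms that Harte found for periodic waves \cite{Harte}.

\subsection{A wave in which particles precess forever}\label{prec}

Let $n=2$, $t=\ln U$ and $k\ne0$. For large $U$ take the vacuum wave $K=h''$ with
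\begin{equation}
h=h_+\sigma_3+h_\times\sigma_1,\qquad h_++ih_\times=k\,t^{-1/3}\exp(it^{2/3}).
\end{equation}
Here $U|N|=|dh/dt|=O(t^{-2/3})$. So both $|h|$ and $\int_U^\infty s\cE\,ds$ are $O(t^{-1/3})$, and $|h|^2|N|\,dU=O(t^{-4/3})\,dt$. Theorem~\ref{T2}(ii) applies, with
\begin{equation}
\psi=\tfrac23k^2\ln\ln U+\text{const}.
\end{equation}
Every particle has a limiting speed $|X|/U\to|b|$, but its direction turns without end. Particles with $b=0$ obey $X=Ra+o(1)$ and circle the origin. The wave is not weakly free, which completes the proof of Theorem~\ref{T2}(iii).

By Theorem~\ref{T2}(i), the $+$ and $\times$ parts of this wave are each weakly free. Weak freedom is therefore not preserved by superposition. In contrast, Theorem~\ref{T1} shows that strongly free vacuum profiles form a vector space, as do completely free ones. The angle \eqref{psi} is twice the area swept out in the polarization plane, and has the same form as the helicity term in gyroscopic memory \cite{SO}.

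\subsection{Displacement memory}

In any weakly free wave, \eqref{gen} shows that a particle with $b=0$ approaches a fixed position. This proves in general the observation of Ref.~\cite{ZC} that drift does not obstruct displacement memory.

Call an amplitude \emph{critical} if some nonzero solution has $X/U\to0$ at both ends. Discrete sequences of critical amplitudes are known for particular profiles \cite{ZH,ZC}. They occur throughout the weak class.

\begin{corollary}\label{C1}
Let $A\not\equiv0$, and let $K=kA\,\mathrm{diag}(1,-1)$ be weakly free at both ends for one $k\ne0$. Then it is so for all real $k$, and the critical amplitudes form an infinite discrete set.
\end{corollary}

The proof is in Appendix~\ref{AppD}.

\section{An intrinsic formulation: geodesic deviation in a general spacetime}\label{S4}

Take a future-complete null or timelike geodesic in any spacetime, with affine parameter $U$ and tangent $u$. Choose a parallel orthonormal frame $e_i$ of its screen space, or of $u^\perp$ in the timelike case. The deviation equation is
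\begin{equation}
\xi''+K\xi=0,\qquad K_{ij}=R_{\mu\alpha\nu\beta}\,e_i^\mu u^\alpha e_j^\nu u^\beta,\qquad \tr K=R_{\alpha\beta}u^\alpha u^\beta .
\end{equation}
Our proofs used only the symmetry of $K$ and the sign of its trace. Theorem~\ref{T1}(a), (b), (d) and Theorems~\ref{T2} and \ref{T3} therefore hold along every such geodesic with $R_{\alpha\beta}u^\alpha u^\beta\ge0$. Because they are equivalent to properties of Jacobi fields, the criteria of Theorem~\ref{T1} do not depend on the frame or the affine parameter.

Part (c) also has a form that does not mention $V$. In the strong class $U\Delta\to0$, so by \eqref{vel} the quantity $\xi-U\xi'$ converges for all solutions exactly when $U^2S$ converges. The proof of (c) shows that this is equivalent to convergence of $\int^\infty U^2K\,dU$. Complete freedom thus says that the tangent line to each relative trajectory converges to its asymptote.

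The sign condition cannot be dropped. For large $U$ let $y=1+U^{-5/4}\sin U$ and $K=-(y''/y)I$. Then $E=yI$, and \eqref{gen} shows that the motion is strongly free. However, $S=(y'/y)I$ has $\|S\|_{1,U}<\infty$ and $\|S\|_{2,U}=\infty$. By Lemma~\ref{L2}, the news $N=S-P$ has $\int^\infty U^2|N|^2dU=\infty$.

\section{Summary}\label{S5}

Under the null energy condition, free transverse motion has two requirements. A moment of the energy flux must be finite: the first for the velocity, and the second for the intercept. In addition, the accumulated news must converge, in the form $Y$ for the velocity and $\int UN\,dU$ for the intercept. Free longitudinal motion is equivalent to convergence of $\int U^2K\,dU$.

For tails of one sign these conditions reduce to those of Zhao and Cao \cite{ZC}. For oscillating tails the flux produces thresholds and drifts that a first-order calculation misses. In particular, memory can survive at decay rates slower than the inverse-square limit discussed in Ref.~\cite{Rev}.

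The strong and complete criteria involve only ordinary integrals of the profile. For noncommuting polarizations the weak criterion involves an ordered exponential, which Theorems~\ref{T2} and \ref{T3} remove under mild decay assumptions. In general it cannot be replaced by its perturbative expansion. Appendix~\ref{AppC} constructs a vacuum wave with $\cE_1<\infty$ that is not weakly free, although every term of the Dyson series of $Y$ converges.

\appendix

\section{Proof of Lemma~\ref{L1}}\label{AppA}

If $E\to I$ is twist-free, \eqref{gen} gives $X/U\to b$ with $b$ arbitrary.

Conversely, weak freedom provides a matrix solution $J$ with $J/U\to I$. Its twist $\Omega=J^TJ'-J'^TJ$ is constant but may be nonzero. Put $E=Jc$ and $M=J^TJc'$. The equation $E''+KE=0$ becomes
\[
M'=-\Omega(J^TJ)^{-1}M .
\]
The coefficient is $O(U^{-2})$, so by (L) there is a solution with $M\to-I$. Choose
\[
c=-\int_U^\infty(J^TJ)^{-1}M\,ds=\frac{I+o(1)}{U}.
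\]
Then $E\to I$. Its twist equals $c^T\Omega c+c^TM-M^Tc$. This is constant and tends to zero, so it vanishes.

\section{Proof of Lemma~\ref{L2}}\label{AppB}

Let $\mathcal B(S,T)(s)=\int_s^\infty ST\,dr$ and $w(s)=\int_s^\infty|S||T|\,dr$, so that $|\mathcal B|\le w$. We have
\[
\sup_{s\ge U}sw(s)\le\|S\|_{1,U}\|T\|_{1,U},\qquad
\int_U^\infty s^{j-1}w\,ds\le\|S\|_{j,U}\|T\|_{j,U}.
\]
Multiplying these bounds gives
\begin{equation}
\|\mathcal B(S,T)\|_{1,U}\le\|S\|_{1,U}\|T\|_{1,U},\qquad
\|\mathcal B(S,S)\|_{j,U}\le\|S\|_{1,U}\|S\|_{j,U}.
\label{bil}
\end{equation}

Choose $U_*$ with $\|N\|_{1,U_*}\le1/8$. The map $S\mapsto N+\mathcal B(S,S)$ preserves the ball $\|S\|_{1,U_*}\le1/4$ of symmetric matrix functions. Since $S^2-T^2=S(S-T)+(S-T)T$, it is a contraction there with constant $1/2$. Its fixed point is continuous by \eqref{int}, hence $C^1$, and solves \eqref{ric}. Any other solution of finite norm lies in the ball once $U_*$ is increased, which proves uniqueness. Also $\int_U^\infty|P|\,ds\le\|S\|_{1,U}^2$.

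The iterates starting from $S_0=0$ satisfy
\[
\|S_{m+1}\|_{j,U}\le\|N\|_{j,U}+\tfrac14\|S_m\|_{j,U}.
\]
Fatou's lemma, along a subsequence converging almost everywhere, gives the upper bound in \eqref{comp}. The lower bound follows from $N=S-P$ and \eqref{bil}.

\section{A non-free wave whose Dyson terms all converge}\label{AppC}

Let $Y_z'=zNY_z$ with $Y_z(U_*)=I$, and write $Y_z=\sum_lz^lY^{(l)}(U)$. These matrices depend only on the path traced by $\int N\,dU$ in the plane spanned by $\sigma_1$ and $\sigma_3$, and not on its parametrization. We use commutator loops, a standard tool for iterated integrals \cite{KTChen}. Define
\[
g_1(z)=e^{z\sigma_1},\qquad g_{m+1}(z)=e^{z\sigma_3}g_m(z)e^{-z\sigma_3}g_m(z)^{-1}.
\]
For $m\ge2$, $g_m$ is the ordered exponential around a closed polygon $\Gamma_m$, of length $\ell_m$. By induction,
\[
g_m(z)=I+z^m(\operatorname{ad}\sigma_3)^{m-1}\sigma_1+O(z^{m+1}).
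\]
For odd $m$ the coefficient of $z^m$ is $2^{m-1}\sigma_1$. Hence $g_m(r^{-1/m})^r\to\exp(2^{m-1}\sigma_1)$ as $r\to\infty$.

For $m=3,5,7,\dots$ choose an integer $r_m$ so large that $\delta_m=r_m^{-1/m}$ satisfies
\[
|g_m(\delta_m)^{r_m}-I|\ge1,\qquad \delta_m\ell_m\le1/m .
\]
Let block $m$ consist of $r_m$ circuits of $\delta_m\Gamma_m$, with total length $L_m$. Traverse the blocks in order in the time $t=\ln U$, spending at least unit time on each. Move smoothly, stop to infinite order at the corners, and keep the speed $U|N|$ below $2^{-m}/(1+L_m)$ in block $m$. This defines a smooth vacuum wave $K=-N'$ with $UN\to0$ and
\[
\int U|N|^2dU=\int(U|N|)^2dt\le\sum_m2^{-m}<\infty .
\]

The transfer matrix of $Y$ across each block stays at distance at least $1$ from $I$. Since $\det Y=1$, the matrix $Y$ cannot converge, and the wave is not weakly free.

Now fix $l$. In a block with $m>l$, each circuit multiplies $Y_z$ by $I+O(z^m)$. So $Y^{(0)},\dots,Y^{(l)}$ return to the same values after every circuit. During a circuit they vary by $O(\delta_m\ell_m)=O(1/m)$. Hence every $Y^{(l)}(U)$ converges.

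\section{Proof of Corollary~\ref{C1}}\label{AppD}

The conditions in Table~\ref{tab} do not involve $k$, which proves the first claim. The two transverse components obey $x''\pm kAx=0$, so it suffices to study $x''+kAx=0$ for both signs of $k$.

Let $k$ range over a bounded complex disc. The scalar iteration of Appendix~\ref{AppB}, with $N=k\cA$, converges uniformly in $k$ on a common half-line $[U_*,\infty)$. Its limit $S_k$ is therefore analytic in $k$ in the norm $\|\cdot\|_{1,U_*}$. The unique solution tending to $1$ at $+\infty$ is
\[
x_+=\exp\left(-k\int_U^\infty\cA\,ds-\int_U^\infty(s-U)S_k^2\,ds\right)\qquad(U\ge U_*).
\]
It has no zeros on this half-line, and $x_+$ and $x_+'$ are analytic in $k$. Define $x_-$ in the same way at $-\infty$. The Wronskian $\beta(k)=x_+x_-'-x_+'x_-$ is then entire. For real $k$, \eqref{gen} reads
\[
x_-=x_+(\alpha+\beta\Phi)\qquad(U\ge U_*),
\]
with $\alpha$ continuous in $k$ and $\Phi$ increasing to infinity. So $k$ is critical exactly when $\beta(k)\beta(-k)=0$.

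Let $\nu(k)$ be the number of zeros of $x_-$ on $\mathbb R$. The zeros are simple, and $\nu$ is finite. If $\beta(k_0)\ne0$, choose $U_1\ge U_*$ with $\beta(\alpha+\beta\Phi(U_1))>0$ at $k_0$. This persists for nearby $k$ and excludes zeros beyond $U_1$. All zeros then stay inside a fixed compact interval, so $\nu$ is constant near $k_0$. If $\beta$ vanished identically, we would have $x_-=\alpha x_+$, and $\nu$ would be constant on $\mathbb R$ for the same reason.

Now $\nu(0)=0$. Sturm comparison on an interval where $A\ne0$ shows that $\nu\to\infty$ as $k\to+\infty$ or as $k\to-\infty$. Hence $\beta$ is not identically zero and has real zeros of arbitrarily large modulus. These zeros are discrete because $\beta$ is entire.

\end{document}
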